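\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ep}{\epsilon}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent{\em Proof}:\ }{\hfill$\Box$\medskip}

\begin{document}
\title{\normalsize\bf A SHORT PROOF OF THE BOREL--WEIL THEOREM FOR\\
THE QUANTUM GENERAL LINEAR SUPERGROUP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum Borel--Weil theorem of R. B. Zhang for the covariant and
contravariant tensor irreps of $GL_q(m|n)$ is proved directly from the
commutation relations of $U_q(gl(m|n))$, for every standard parabolic
subalgebra and every finite dimensional irreducible inducing module.
The weights for which nonzero sections exist are determined in the course
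of the proof, by means of a two-term recursion for lowering operators.
No classification theorem, Peter--Weyl basis, Hecke algebra, crystal basis
or classical limit is used.
\end{abstract}

\section{\normalsize INTRODUCTION}

The Borel--Weil theorem realizes the irreducible representations (irreps)
of a reductive group on the sections of homogeneous vector bundles. It
carries over to quantum groups, where a bundle is described through its
space of sections \cite{PW,GZ}. For supergroups the matter is more
delicate, because finite dimensional representations need not be completely
reducible. R. B. Zhang \cite{Z} showed that the theorem holds for the
quantum general linear supergroup $GL_q(m|n)$ if the sections are taken to
be polynomial, either in the matrix elements of the vector irrep or in those
of its dual. See also \cite{Z2}, and \cite{Z3} for higher cohomology.

The theorem says that such a space of sections is irreducible or zero, and
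it lists the weights for which it is nonzero. The list is the difficult
part, since it amounts to finding the highest weights in the tensor powers
of the vector irrep. In \cite{Z} these are quoted from earlier
classification results, in particular that of the unitary irreps \cite{GS},
and the sections are then computed in a Peter--Weyl basis. The other
determinations of these weights known to us also need substantial
preparation. Benkart, Kang and Kashiwara \cite{BKK} use crystal bases and
tableaux. Moon \cite{Mo} and Mitsuhashi \cite{Mi} use the representation
theory of Hecke algebras to obtain a quantum form of the Schur--Weyl duality
of Berele--Regev and Sergeev \cite{BR,Se}.

Our purpose is to prove the whole theorem, including the list of weights,
without any of this theory. A highest weight vector in a tensor product
with the vector irrep is the same thing as a chain of vectors linked by the
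simple raising generators. One family of lowering operators constructs such
a chain when the weight is on the list. When it is not, the same operators
produce a vector which is orthogonal to itself, yet not orthogonal to a
member of the chain, so no chain exists. After this, the sections are found
by evaluating them at the identity.

Several ingredients are borrowed. The unitarity of tensor powers is known
\cite{GS,Z}, and evaluation at the identity is the standard way to find the
socle of an induced module \cite[II.2]{J}. Lowering operators go back to
Nagel and Moshinsky \cite{NM} and Carter \cite{Ca}. They were quantized by
Brundan \cite{Br}, and Kujawa \cite{Ku}, following Kleshchev, used them to
study tensoring with the vector irrep of $GL(m|n)$ at $q=1$. Recursions in
the simple generators like ours were given for ordinary quantum groups of
type $A$ by Mudrov \cite{Mu} and by Doty, Giaquinto and Martin \cite{DGM}.
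The last work is the closest to section 2: it constructs the highest weight
vectors of tensor space for $U_q(gl(n))$, and obtains completeness by
comparison with the known decomposition. For a derivation of the classical
Pieri rule from a contravariant form, see \cite{KO}. What we add is the
graded form of the recursion and the short orthogonality argument for
completeness, which treats the odd simple root in the same way as the even
ones.

Section 2 determines the tensor irreps, and section 3 recalls the two
algebras of functions. The Borel--Weil theorem is Proposition \ref{BW} in
section 4. Section 5 illustrates the argument for $GL_q(1|2)$.

\section{\normalsize TENSOR REPRESENTATIONS OF $U_q(gl(m|n))$}

\subsection{\normalsize $U_q(gl(m|n))$}\label{conv}

Let $m,n\ge1$, $\I=\{1,\dots,m+n\}$ and $\I'=\{1,\dots,m+n-1\}$. Put $s_a=1$
for $a\le m$ and $s_a=-1$ for $a>m$. Weights are written
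$\lambda=\sum_{a\in\I}\lambda_a\ep_a$, with
$(\ep_a,\ep_b)=s_a\delta_{ab}$, and the simple roots are
$\alpha_i=\ep_i-\ep_{i+1}$, $i\in\I'$. As in \cite{Z}, $q$ is a positive
real number different from $1$. The number
$[r]_q=(q^r-q^{-r})/(q-q^{-1})$ is nonzero for every integer $r\neq0$.

Let $U$ be the complex Hopf superalgebra $U_q(gl(m|n))$. It is generated by
commuting elements $K_a^{\pm1}$, $a\in\I$, and by $e_i,f_i$, $i\in\I'$; in
the notation of \cite{Z}, $e_i=E_{i\,i+1}$ and $f_i=s_iE_{i+1\,i}$. The only
odd generators are $e_m$ and $f_m$. We write $[x]$ for the degree of a
homogeneous element, and $k_i=K_iK_{i+1}^{-1}$. Of the defining relations we
need only
\begin{gather}
K_ae_iK_a^{-1}=q^{(\ep_a,\alpha_i)}e_i,\qquad
K_af_iK_a^{-1}=q^{-(\ep_a,\alpha_i)}f_i,\nonumber\\
e_if_i-(-1)^{[e_i]}f_ie_i=\frac{k_i-k_i^{-1}}{q-q^{-1}},\label{rel}\\
e_if_j=f_je_i\quad(i\ne j),\qquad f_if_j=f_jf_i\quad(|i-j|>1).\nonumber
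\end{gather}
The $K_a$ are group-like, and
\begin{align*}
\Delta(e_i)&=e_i\otimes k_i+1\otimes e_i, & S(e_i)&=-e_ik_i^{-1},\\
\Delta(f_i)&=f_i\otimes1+k_i^{-1}\otimes f_i, & S(f_i)&=-k_if_i .
\end{align*}

A vector $u$ has weight $\lambda$ if $K_au=q^{(\lambda,\ep_a)}u$ for all $a$.
Complex weights giving the same eigenvalues are identified. This never
identifies two integral weights, so the $\alpha_i$ define a partial order in
the usual way. By (\ref{rel}),
\begin{equation}\label{ef}
e_if_iu=[(\lambda,\alpha_i)]_q\,u\qquad
\mbox{if $u$ has weight $\lambda$ and $e_iu=0$.}
\end{equation}
A nonzero weight vector $u$ killed by all the $e_i$ is called
{\em singular}. In that case (\ref{rel}) shows that $Uu$ is spanned by the
vectors $f_{i_1}\cdots f_{i_r}u$, $r\ge0$.

Let $W$ be a finite dimensional irreducible module. The $K_a$ have a common
eigenvector, so $W$ is the sum of its weight spaces. A homogeneous vector of
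maximal weight is singular and generates $W$. Hence the degree of a weight
vector is determined by its weight, all submodules are automatically graded,
and we may ignore the grading when discussing irreducibility. Any singular
vector generates $W$, so its weight exceeds all other weights and has
multiplicity one. The singular vectors therefore span a single line. If
their weight is $\lambda$, we write $W=W(\lambda)$; modules differing by a
reversal of the grading are not distinguished. In the same way $W(\lambda)$
has a lowest weight $\bar\lambda$. Its dual is irreducible, with lowest
weight $-\lambda$ and highest weight
\[
\lambda^\dagger=-\bar\lambda .
\]

\subsection{\normalsize Unitarity of tensor powers}

The vector module $\E$ has a basis $\{v_a\,|\,a\in\I\}$, where $v_a$ has
weight $\ep_a$ and is odd exactly when $a>m$, and
\[
e_iv_a=\delta_{a,i+1}v_i,\qquad f_iv_a=s_i\delta_{ai}v_{i+1}.
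\]
Give $\E^{\otimes k}$, $k\ge0$, the positive definite Hermitian form
$\langle\ ,\ \rangle$ for which the tensor products of basis vectors are
orthonormal. Let $\sigma_m$ be the matrix ${\rm diag}(s_a)$, and
$\sigma_i=1$ for $i\ne m$. In terms of ordinary, ungraded, tensor products
of matrices, the elements $e_i$ and $f_ik_i$ act on $\E^{\otimes k}$ by
\[
\sum_{r=1}^k\sigma_i^{\otimes(r-1)}\otimes e_i\otimes k_i^{\otimes(k-r)}
\quad\mbox{and}\quad
\sum_{r=1}^k\sigma_i^{\otimes(r-1)}\otimes f_ik_i\otimes k_i^{\otimes(k-r)} .
\]
On $\E$ we have $f_ik_i=s_iq^{s_i}e_i^*$, where $*$ is the adjoint. As
$\sigma_i$ and the $K_a$ are real diagonal matrices, the same identity holds
on $\E^{\otimes k}$. Thus the image of $U$ is closed under adjoints, and the
orthogonal complement of a submodule is a submodule. We have proved

\begin{lemma}\label{unitary}
On $\E^{\otimes k}$ one has $f_i^*=s_iq^{s_i}k_i^{-1}e_i$. In particular, a
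vector killed by $e_i$ is orthogonal to the image of $f_i$. The module
$\E^{\otimes k}$ and its dual are direct sums of irreducible modules.
\end{lemma}

Following \cite{Z}, the irreducible summands of the $\E^{\otimes k}$ are
called contravariant tensor modules, and their duals covariant tensor
modules.

\subsection{\normalsize Lowering operators}

Fix $a\in\I$. For an integral weight $\lambda$ and $b<a$, set
\[
d_b=(\lambda,\ep_b-\ep_a)+\sum_{b<c<a}s_c .
\]
Define $F_a=1$, $F_{a-1}=f_{a-1}$, and, for $b\le a-2$,
\begin{equation}\label{F}
F_b=s_{b+1}\Big([d_{b+1}+s_{b+1}]_q\,f_bF_{b+1}-[d_{b+1}]_q\,F_{b+1}f_b\Big).
\end{equation}
Then $F_b$ is a linear combination of products in which each of
$f_b,\dots,f_{a-1}$ occurs once. Its coefficients depend on $\lambda$ only
through $\lambda_{b+1},\dots,\lambda_a$. It commutes with $e_i$ for $i<b$.

\begin{lemma}\label{lower}
Let $b<a$, and let $u$ be a vector of weight $\lambda$ in a $U$-module, with
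$e_iu=0$ for all $i\ge b$. Then
\[
e_bF_bu=[d_b]_q\,F_{b+1}u,\qquad e_iF_bu=0\quad(i>b).
\]
\end{lemma}

\begin{proof}
We use descending induction on $b$, for all $\lambda$ at once. The case
$b=a-1$ follows from (\ref{rel}) and (\ref{ef}). Let $b\le a-2$, and write
$s=s_{b+1}$, $d=d_{b+1}$, $h=(\lambda,\alpha_b)$, so that $d_b=d+h+s$.

Both $u$ and $f_bu$ are killed by the $e_i$ with $i>b$. Replacing $\lambda$
by the weight $\lambda-\alpha_b$ of $f_bu$ leaves $F_{b+1}$ and $F_{b+2}$
unchanged, and replaces $d$ by $d+s$. The induction hypothesis, applied to
these two vectors, gives $e_iF_bu=0$ for $i>b+1$, and
\[
e_{b+1}F_bu=s\,[d+s]_q[d]_q\,(f_bF_{b+2}-F_{b+2}f_b)u=0,
\]
because $f_b$ commutes with $F_{b+2}$.

The vector $F_{b+1}u$ is killed by $e_b$, and its weight
$\lambda-\ep_{b+1}+\ep_a$ has inner product $h+s$ with $\alpha_b$. Applying
(\ref{ef}) to $F_{b+1}u$ and to $u$, we obtain
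\[
e_bF_bu=s\big([d+s]_q[h+s]_q-[d]_q[h]_q\big)F_{b+1}u=[d_b]_q\,F_{b+1}u .
\]
The last step is the identity
$[d+s]_q[h+s]_q-[d]_q[h]_q=[s]_q[d+h+s]_q$, with $[s]_q=s$.
\end{proof}

\subsection{\normalsize Highest weights of the tensor irreps}

Let $\Lambda^{(1)}$ be the set of weights with nonnegative integer
coordinates such that
\begin{equation}\label{hook}
\lambda_i\ge\lambda_{i+1}\quad(i\in\I',\ i\ne m),\qquad\quad
\lambda_m\ge j\ \mbox{ whenever }\ \lambda_{m+j}>0\quad(1\le j\le n).
\end{equation}
Write $|\lambda|=\sum_a\lambda_a$.

\begin{proposition}\label{tensor}
The highest weights of the irreducible summands of $\E^{\otimes k}$ are
exactly the $\lambda\in\Lambda^{(1)}$ with $|\lambda|=k$.
\end{proposition}

\begin{proof}
By Lemma \ref{unitary}, the highest weights in question are the weights of
the singular vectors. We use induction on $k$, the case $k=0$ being clear.
A vector of weight $\nu$ in $\E^{\otimes k}\otimes\E$ has the form
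$z=\sum_cu_c\otimes v_c$, with $u_c$ of weight $\nu-\ep_c$, and
\[
e_iz=\sum_cq^{(\alpha_i,\ep_c)}e_iu_c\otimes v_c\ \pm\ u_{i+1}\otimes v_i,
\]
where the sign depends only on $i$ and $\nu$. So all the $e_i$ kill $z$ if
and only if $e_iu_c=\delta_{ic}\gamma_iu_{i+1}$ for all $i,c$, with certain
nonzero constants $\gamma_i$. Put $w_c=\gamma_1\cdots\gamma_{c-1}u_c$. We see
that $\nu$ is a highest weight of $\E^{\otimes(k+1)}$ if and only if there
are vectors $w_c\in\E^{\otimes k}$ of weights $\nu-\ep_c$, not all zero, with
\begin{equation}\label{chain}
e_iw_c=\delta_{ic}\,w_{i+1},\qquad i\in\I',\ c\in\I .
\end{equation}
For use in both directions, note that for $b<a$,
\begin{align}
s_ad_b&=\lambda_b-\lambda_a+a-b-1 &&\mbox{if }s_b=s_a,\label{same}\\
d_b&=\lambda_b+\lambda_a+(m-b)-(j-1) &&\mbox{if }b\le m<a=m+j.\label{mixed}
\end{align}

{\em Existence.} Let $\nu\in\Lambda^{(1)}$ with $|\nu|=k+1$, and let $a$ be
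the last index with $\nu_a>0$. Then $\lambda=\nu-\ep_a$ lies in
$\Lambda^{(1)}$, so $\E^{\otimes k}$ has a singular vector $w$ of weight
$\lambda$. No $d_b$ vanishes: in (\ref{same}) we have $\lambda_b>\lambda_a$,
and in (\ref{mixed}) we have $\lambda_b\ge\nu_m\ge j$. By Lemma \ref{lower},
the vectors
\[
w_c=\frac{F_cw}{[d_c]_q\cdots[d_{a-1}]_q}\quad(c<a),\qquad
w_a=w,\qquad w_c=0\quad(c>a)
\]
satisfy (\ref{chain}).

{\em Completeness.} Take a nonzero solution of (\ref{chain}), and let $a$ be
the last index with $w_a\ne0$. Then $w=w_a$ is singular, so its weight
$\lambda=\nu-\ep_a$ lies in $\Lambda^{(1)}$. Suppose that
$\nu\notin\Lambda^{(1)}$. There are two cases.

(i) The first condition in (\ref{hook}) fails for $\nu$. Then $a>1$,
$s_{a-1}=s_a$ and $\lambda_{a-1}=\lambda_a$. Put $b=a-1$.

(ii) Only the second condition fails. Then $a=m+j$ and $\lambda_m<j$, whence
$\lambda_a=0$. If $j>1$, then $\lambda_{a-1}\ge\nu_a>0$, so
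$\lambda_m\ge j-1$. Thus $\lambda_m=j-1$, which is also true if $j=1$. Put
$b=m$.

In both cases $d_b=0$, by (\ref{same}) or (\ref{mixed}), so all the $e_i$
kill $F_bw$. But $F_bw$ lies in the sum of the images of the $f_i$. By Lemma
\ref{unitary} it is orthogonal to itself, and therefore $F_bw=0$.

On the other hand, let $b\le c\le a-2$. The vector $F_{c+1}f_cw$ lies in the
sum of the images of the $f_i$ with $i>c$, and so is orthogonal to $w_c$.
Also, for $b\le c<a$, the vector $f_c^*w_c$ is a nonzero multiple of
$w_{c+1}$. Using (\ref{F}) repeatedly, we find
\[
\langle F_bw,w_b\rangle=C\,\langle w,w\rangle\prod_{b<c<a}[d_c+s_c]_q,
\qquad C\ne0 .
\]
In both cases every $c$ in the product has $s_c=s_a$, so (\ref{same}) gives
$s_a(d_c+s_c)=\lambda_c-\lambda_a+a-c>0$. Hence
$\langle F_bw,w_b\rangle\ne0$, which contradicts $F_bw=0$.
\end{proof}

Set $\Lambda^{(2)}=\{\lambda^\dagger\,|\,\lambda\in\Lambda^{(1)}\}$. By
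Proposition \ref{tensor} and duality, the tensor irreps have the following
extreme weights:
\begin{equation}\label{table}
\begin{array}{l|cc}
 &\mbox{highest weights}&\mbox{lowest weights}\\ \hline
\mbox{summands of the }\E^{\otimes k}&\Lambda^{(1)}&-\Lambda^{(2)}\\
\mbox{summands of the }(\E^{\otimes k})^*&\Lambda^{(2)}&-\Lambda^{(1)}
\end{array}
\end{equation}

\noindent{\bf Remark}: In \cite{Z} the set $\Lambda^{(1)}$ is parametrized by
partitions $p$ with $p_{m+1}\le n$, through $\lambda_a=p_a$ for $a\le m$ and
$\lambda_{m+j}=\#\{r>m\,|\,p_r\ge j\}$. This gives exactly the set
(\ref{hook}), provided that $p$ may have any number of parts. The arXiv text
allows only $m+n$ parts, a slip which has to be corrected: for $m=n=1$ it
would omit the highest weight $\ep_1+2\ep_2$ of $\E^{\otimes3}$.

\section{\normalsize FUNCTIONS ON THE QUANTUM SUPERGROUP $GL_q(m|n)$}

For a finite dimensional $U$-module $M$, let $C(M)$ be the span of its matrix
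elements $x\mapsto\xi(xu)$, where $u\in M$ and $\xi\in M^*$. It is a graded
space of linear functions on $U$. The algebras $G_q^\pi$ and $G_q^{\bar\pi}$
of \cite{Z} are the unital subalgebras of the dual of $U$ generated by
$C(\E)$ and $C(\E^*)$ respectively. Products of matrix elements are, up to
sign, the matrix elements of tensor products, and
$(\E^*)^{\otimes k}\cong(\E^{\otimes k})^*$. Hence
\[
G_q^\pi=\sum_{k\ge0}C(\E^{\otimes k}),\qquad
G_q^{\bar\pi}=\sum_{k\ge0}C\big((\E^{\otimes k})^*\big).
\]

By the definition of the dual module, composition with $S$ maps $C(M)$ onto
$C(M^*)$. Moreover $S^2$ fixes the $K_a$ and multiplies $e_i$ and $f_i$ by
$q^{(\alpha_i,\alpha_i)}$ and $q^{-(\alpha_i,\alpha_i)}$. It is therefore
conjugation by $\prod_aK_a^{r_a}$, for any integers $r_a$ solving the
recursion $s_ir_i-s_{i+1}r_{i+1}=(\alpha_i,\alpha_i)$, and so composition
with $S^2$ preserves every $C(M)$. Consequently, {\em composition with
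$S^{-1}$ interchanges $G_q^\pi$ and $G_q^{\bar\pi}$.}

\section{\normalsize INDUCED REPRESENTATIONS}

\subsection{\normalsize Parabolic subalgebras}\label{para}

Fix any subset $\Theta$ of $\I'$. Let $U_q(\mathfrak l)$ be generated by all
the $K_a^{\pm1}$ and by the $e_i,f_i$ with $i\in\Theta$. Adjoining all the
$e_i$ gives the Hopf subalgebra $U_q(\mathfrak p_+)$, and adjoining instead
all the $f_i$ gives $U_q(\mathfrak p_-)$. Let $P$ be either of these, and let
$V$ be a finite dimensional irreducible $P$-module, with $U_q(\mathfrak l)$
highest weight $\mu$ and lowest weight $\tilde\mu$.

Suppose that $P=U_q(\mathfrak p_-)$. If a weight vector $u$ is killed by the
$e_i$ with $i\in\Theta$, then (\ref{rel}) shows that $Pu$ is spanned by the
$f_{i_1}\cdots f_{i_r}u$. This has three consequences.

(a) By the argument of section \ref{conv}, the weight vectors of $V$ killed by
the $e_i$ with $i\in\Theta$ form a single line $\C v$, of weight $\mu$.

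(b) If $u$ is a singular vector in a $U$-module, then $Uu=Pu$.

(c) If $w$ is a singular vector of weight $\mu$ in a $U$-module, there is a
$P$-linear map $\phi:Uw\to V$ with $\phi(w)=v$. Indeed, the submodule
$P(w,v)$ of $Uw\oplus V$ has $\mu$ weight space $\C(w,v)$. It does not
contain $(0,v)$, so it meets the irreducible module $V$ in zero. By (b) it
projects onto $Uw$, and it is the graph of the required map.

For $P=U_q(\mathfrak p_+)$ the same statements hold with the $e_i$ and $f_i$
interchanged and $\tilde\mu$ in place of $\mu$.

\subsection{\normalsize Sections as equivariant functions}

We recall the definition of the sections from \cite{Z}. The algebra $U$ acts
on $G_q^\pi$ and on $G_q^{\bar\pi}$ in two ways,
\[
(x\cdot t)(y)=(-1)^{[x][y]}\,t(S^{-1}(x)y),\qquad (x\circ t)(y)=t(yx).
\]
These actions extend to $V$-valued functions by
$x\cdot(u\otimes t)=(-1)^{[x][u]}u\otimes x\cdot t$, and likewise for
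$\circ$. The spaces of sections are
\begin{align*}
\cO(\mu)&=\{\zeta\in V\otimes G_q^{\bar\pi}\ |\
 p\circ\zeta=(S(p)\otimes{\rm id})\zeta,\ \forall p\in P\},\\
\overline\cO(\mu)&=\{\zeta\in V\otimes G_q^{\pi}\ |\
 p\circ\zeta=(S(p)\otimes{\rm id})\zeta,\ \forall p\in P\},
\end{align*}
with $U$ acting by `$\cdot$'.

One change of variable removes the antipode and all the signs. For
$A=G_q^\pi$ or $G_q^{\bar\pi}$, let $\Gamma(A)$ be the space of linear maps
$g:U\to V$ whose components lie in $A$ and which satisfy
\[
g(px)=p\,g(x),\qquad p\in P,\ x\in U .
\]
It is a $U$-module under $(yg)(x)=g(xy)$. For $\zeta=\sum_ju_j\otimes t_j$,
with the $u_j$ a homogeneous basis of $V$, put
\[
\widehat\zeta(x)=(x\cdot\zeta)(1)=\sum_j(-1)^{[x][u_j]}\,t_j(S^{-1}(x))\,u_j .
\]
By section 3, $\zeta\mapsto\widehat\zeta$ is a bijection from
$V\otimes G_q^{\bar\pi}$ onto the maps with components in $G_q^\pi$, and the
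same holds with $\pi$ and $\bar\pi$ interchanged. The first expression for
$\widehat\zeta$ gives $\widehat{y\cdot\zeta}\,(x)=\widehat\zeta(xy)$. The
second gives, for homogeneous $p\in P$ and $x\in U$,
\begin{align*}
\big(S^{-1}(p)\circ\zeta\big)^{\wedge}(x)&=(-1)^{[p][x]}\,\widehat\zeta(px),\\
\big((p\otimes{\rm id})\zeta\big)^{\wedge}(x)&=(-1)^{[p][x]}\,p\,\widehat\zeta(x).
\end{align*}
As $S$ is bijective on $P$, the element $\zeta$ is a section exactly when
$\widehat\zeta(px)=p\,\widehat\zeta(x)$ for all $p$ and $x$. This proves

\begin{lemma}\label{hat}
As $U$-modules, $\cO(\mu)\cong\Gamma(G_q^\pi)$ and
$\overline\cO(\mu)\cong\Gamma(G_q^{\bar\pi})$.
\end{lemma}

\subsection{\normalsize Quantum Borel--Weil theorem}

We can now prove the theorem of \cite[section 4.3]{Z}.

\begin{proposition}\label{BW}
For every $\Theta$ and every finite dimensional irreducible $P$-module $V$,
there are isomorphisms of $U$-modules
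\begin{align*}
\cO(\mu)&\cong\begin{cases}
W((-\tilde\mu)^\dagger),&\mbox{if }P=U_q(\mathfrak p_+),\
 \tilde\mu\in-\Lambda^{(2)},\\
W(\mu),&\mbox{if }P=U_q(\mathfrak p_-),\ \mu\in\Lambda^{(1)},\\
\{0\},&\mbox{otherwise},\end{cases}\\[1ex]
\overline\cO(\mu)&\cong\begin{cases}
W((-\tilde\mu)^\dagger),&\mbox{if }P=U_q(\mathfrak p_+),\
 \tilde\mu\in-\Lambda^{(1)},\\
W(\mu),&\mbox{if }P=U_q(\mathfrak p_-),\ \mu\in\Lambda^{(2)},\\
\{0\},&\mbox{otherwise}.\end{cases}
\end{align*}
\end{proposition}

\begin{proof}
Let $\mathcal T$ be either the family of all $\E^{\otimes k}$ or the family
of their duals. Put $A=\sum_{M\in\mathcal T}C(M)$ and $\Gamma=\Gamma(A)$.
Under the action $(yt)(x)=t(xy)$, the space $A$ is the sum of the images of
the module maps $M\to A$, $u\mapsto(x\mapsto\xi(xu))$, and $\Gamma$ is a
submodule of $A^{\oplus\dim V}$. By Lemma \ref{unitary}, $\Gamma$ is a direct
sum of irreducible modules, each of which occurs in a member of $\mathcal T$.

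Let $P=U_q(\mathfrak p_-)$. The evaluation $g\mapsto g(1)$ is a $P$-linear map
$\Gamma\to V$, since $(pg)(1)=g(p)=p\,g(1)$. It does not vanish on a singular
vector $g$: otherwise, by (b), it would vanish on $Ug=Pg$, and then
$g(x)=(xg)(1)=0$ for all $x$. By (a), every singular vector of $\Gamma$
therefore has weight $\mu$, and evaluation embeds their span in the line
$\C v$. Hence $\Gamma$ is either zero or irreducible with highest weight
$\mu$, and in the latter case $W(\mu)$ occurs in a member of $\mathcal T$.

Conversely, suppose that a member of $\mathcal T$ has a singular vector $w$
of weight $\mu$, and take $\phi$ as in (c). Then $g(x)=\phi(xw)$ defines an
element of $\Gamma$ with $g(1)=v$, so $\Gamma\ne0$.

For $P=U_q(\mathfrak p_+)$, interchange the $e_i$ and $f_i$ in the last two
paragraphs. They show that $\Gamma\ne0$ exactly when $\tilde\mu$ is the
lowest weight of a summand of a member of $\mathcal T$, and that $\Gamma$ is
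then irreducible with lowest weight $\tilde\mu$. Its dual has highest weight
$-\tilde\mu$, so its own highest weight is $(-\tilde\mu)^\dagger$.

All the cases now follow from Lemma \ref{hat} and the table (\ref{table}).
\end{proof}

\section{\normalsize AN EXAMPLE: $GL_q(1|2)$}

Take $m=1$, $n=2$ and $a=3$. Let $w$ be a singular vector of weight
$\lambda=r\ep_1+\ep_2$ in $\E^{\otimes(r+1)}$, where $r\ge1$. Then $d_2=-1$,
$d_1=r-1$ and $F_1=[2]_qf_1f_2-f_2f_1$, and Lemma \ref{lower} reads
\[
e_1F_1w=[r-1]_q\,f_2w,\qquad e_2F_1w=0 .
\]
For $r\ge2$, the vectors $w_1=-F_1w/[r-1]_q$, $w_2=-f_2w$ and $w_3=w$ solve
(\ref{chain}), and yield a singular vector of weight
$\mu=r\ep_1+\ep_2+\ep_3$. For $r=1$ we have $F_1w=0$, whereas a solution of
(\ref{chain}) with $w_3=w$ would make $\langle F_1w,w_1\rangle$ a nonzero
multiple of $[2]_q\langle w,w\rangle$.

Accordingly, let $\Theta$ be empty, $P=U_q(\mathfrak p_-)$, and $V$ one
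dimensional of weight $\mu$. Then $\cO(\mu)\cong W(\mu)$ for $r\ge2$. For
$r=1$ we have $\cO(\mu)=\{0\}$, although $\mu$ is dominant for the even
subalgebra and all its coordinates are positive.

\end{document}
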